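\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Fu}{F^\times}
\newcommand{\Wfd}{W_{F,d}}
\newcommand{\Zn}{\Z/n\Z}
\newcommand{\ZN}{\Z/N\Z}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{step}{Step}

\title[Classification of Three-Valued Weil Sums]{Classification of Three-Valued Weil Sums of Binomials for $p\geq 5$ in Degrees without Small Prime Factors}
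\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field of order $p^n$ with canonical additive character $\psi$, let $d$ be coprime to $p^n-1$, and let $W_{F,d}(t)=\sum_{x\in F}\psi(x^d-tx)$.
Ten infinite families of pairs $(F,d)$ are known for which $W_{F,d}$ takes exactly three values on $F^\times$, and it is a long-standing problem whether there are others.
We prove that there are no others when $p\geq 5$ and every prime factor of $n$ exceeds a bound depending only on $p$.
For these fields, which include those of all large prime degrees, a three-valued exponent is equivalent to $(p^{2i}+1)/2$ or $p^{2i}-p^i+1$.
Nothing is assumed about the size or shape of $d$.
The proof combines a probabilistic argument on digit sums, an analysis of carry graphs, and a construction of quadratic forms from curves with an involution.
\end{abstract}

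\maketitle

\section{Introduction}

Let $F$ be a finite field of characteristic $p$ and order $q=p^n$, let $\psi$ be its canonical additive character, and let $d$ be coprime to $q-1$.
This paper is about the Weil sums
\[
\Wfd(t)=\sum_{x\in F}\psi(x^d-tx), \qquad t\in\Fu.
\]
They govern the crosscorrelation of maximal linear sequences, the Walsh spectra of power permutations, and the weights of certain cyclic codes; see \cite{Katz-Survey}.
The set of values is unchanged if $d$ is multiplied by $p$ or inverted modulo $q-1$, and exponents related by these operations are called {\it equivalent}.
Unless $d$ is equivalent to $1$, there are at least three values \cite[Theorem 4.1]{Helleseth}.
When there are exactly three, $\Wfd$ is called {\it three-valued}.
The first examples in odd characteristic appeared in \cite{Trachtenberg}.

\begin{theorem}[Trachtenberg, 1970]\label{T:known}
Let $p$ and $n$ be odd and $n\nmid i$.
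If $d=(p^{2i}+1)/2$ or $d=p^{2i}-p^i+1$, then $\Wfd$ is three-valued, with values $0$ and $\pm\sqrt{p^{\gcd(i,n)}q}$.
\end{theorem}

The known three-valued sums form ten families \cite[Table 1]{AKL}.
The last to be established was conjectured in \cite{DHKM} and proved by Katz and Langevin \cite{KL}.
Each addition to the list has raised the question of whether the list is now complete.
We answer it for every $p\geq5$ and a set of degrees of positive density.

\begin{theorem}\label{T:main}
For each prime $p\geq 5$ there is a number $n_0(p)$ with the following property.
If $F$ has order $p^n$, where $n>1$ has no prime factor less than $n_0(p)$, then $\Wfd$ is three-valued if and only if $d$ is equivalent to one of the exponents in Theorem \ref{T:known}.
\end{theorem}

It is conjectured that the two nonzero values of a three-valued sum are always opposite (see \cite{AKL,Katz-Survey}).
For our fields this follows at once.

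\begin{corollary}
Over the fields of Theorem \ref{T:main}, a three-valued Weil sum has the values $0$ and $\pm p^{(n+g)/2}$ for some proper divisor $g$ of $n$.
\end{corollary}

Earlier results fix the field or fix the exponent.
Leander and Langevin \cite{LL} determined by computer the binary exponents with highly divisible sums in small odd degrees.
Hernando and McGuire \cite{HM} classified the integers $d$ for which $x^d$ is almost perfect nonlinear over infinitely many binary fields.
N.~Katz and Tiep \cite{KT} used the classification of finite simple groups to find the fixed binomials whose sums have finite monodromy, a property equivalent to divisibility by $\sqrt q$ over all extension fields.
None of this reaches exponents that vary with $n$, as those of \cite{KL} do.
To our knowledge, the only fields of unbounded degree for which all exponents had been dealt with are those with $p\leq 3$ and $n$ a power of $2$, where no three-valued sum exists \cite{Katz-2012,Katz-2015}.

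Theorem \ref{T:main} does not settle the whole problem.
It says nothing about $p=2$ or $3$, where the other eight families occur, or about degrees with a small prime factor.
Its proof uses compactness and gives no value for $n_0(p)$.

One ingredient holds in every odd characteristic and may be useful elsewhere.

\begin{theorem}\label{T:corank}
There is an absolute constant $n_1$ with the following property.
Let $K$ be a field of odd order $r$, and let $F$ be an extension of odd degree $n\geq n_1$ coprime to $r$.
Suppose that $\gcd(a^2-b^2,n)=1$ and that $n$ divides none of $a$, $b$, $a\pm 3b$, $b\pm 3a$.
Then for some $s,t\in\Fu$, the quadratic form $\Tr_{F/K}(sx^{1+r^a}+tx^{1+r^b})$ has rank $n-3$.
\end{theorem}

Section \ref{S:method} reduces Theorem \ref{T:main} to two propositions.
The first says that divisibility by $\sqrt q$ essentially forces $d$ to be a ratio $(1+p^a)/(1+p^b)$, and it is proved in Sections \ref{S:relation}--\ref{S:return}.
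The second decides which ratios are three-valued.
It is proved in Section \ref{S:quadratic}, after we prove Theorem \ref{T:corank} in Section \ref{S:corank}.

\section{Method of Proof}\label{S:method}

Except in Section \ref{S:corank}, we fix a prime $p\geq 5$ and write $h=(p-1)/2$ and $N=q-1$.
For $x\in\ZN$, let $w(x)$ be the sum of the $p$-ary digits of the least nonnegative residue of $x$.
Then $w$ is subadditive, $w(x)\equiv x\pmod{p-1}$, and $w(-x)=2hn-w(x)$ for $x\neq0$.
We start from \cite[Theorems 1.7, 1.9]{Katz-2012} and \cite[Theorem 1.5]{Katz-2015}.

\begin{theorem}[Katz, 2012 and 2015]\label{T:Katz}
If $\Wfd$ is three-valued, then $d\equiv1\pmod{p-1}$, and the values are $0$ and two integers of opposite signs, each of $p$-adic valuation at least $n/2$.
\end{theorem}

Stickelberger's theorem gives (see \cite[\S4]{KL})
\begin{equation}\label{E:Stick}
(p-1)\min_{t\in\Fu}v_p(\Wfd(t))=\min_{x\neq0}\bigl(w(x)+w(-dx)\bigr).
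\end{equation}
So a three-valued exponent satisfies
\begin{equation}\label{E:digit}
d\equiv1 \pmod{p-1}\quad\text{and}\quad w(x)+w(-dx)\geq hn\ \text{ for all } x\neq0.
\end{equation}

\begin{proposition}\label{P:structure}
Suppose that the least prime factor of $n$ is large enough in terms of $p$, and that $d$ is a unit of $\ZN$ satisfying \eqref{E:digit}.
After multiplying $d$ by a power of $p$, either $d-1$ has additive order at most $q^{1/5}$ in $\ZN$, or there are $a,b\in\Zn$ with
\begin{equation}\label{E:ratio}
(1+p^b)d\equiv1+p^a\pmod N.
\end{equation}
\end{proposition}

\begin{proposition}\label{P:quadratic}
Suppose that the least prime factor of $n$ is large enough in terms of $p$.
If \eqref{E:ratio} holds and $\Wfd$ is three-valued, then $n$ divides one of $a$, $b$, $a\pm3b$, $b\pm3a$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\Wfd$ have the values $A>0>B$ and $0$.
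Suppose first that $d-1$ has order $\ell$ with $1<\ell\leq q^{1/5}$.
On each coset of the subgroup of index $\ell$ in $\Fu$ we have $x^d=\zeta x$, where $\zeta$ runs through the $\ell$th roots of unity.
A nontrivial additive character has sum at most $\sqrt q$ in magnitude on such a coset.
Hence $\Wfd(t)=q/\ell+O(\ell\sqrt q)$ if $t^\ell=1$, and $\Wfd(t)=O(\ell\sqrt q)$ otherwise.
So $A\sim q/\ell$ is taken $\ell$ times, and $B=o(A)$.
The power moments $\sum_t\Wfd(t)=q$ and $\sum_t\Wfd(t)^2=q^2$ give $\ell A(A-B)=q^2-Bq$.
This is impossible for large $q$, as the left side is asymptotic to $q^2/\ell$.

Thus \eqref{E:ratio} holds and Proposition \ref{P:quadratic} applies.
Exchanging $a$ and $b$, or changing the sign of either, replaces $d$ by an equivalent exponent.
So we may assume that $(a,b)=(2i,0)$ or $(3i,i)$ in $\Zn$.
Since $\gcd(1+p^b,N)=2$ and $p-1\nmid N/2$, only one solution of \eqref{E:ratio} has $d\equiv1\pmod{p-1}$, and it is $(p^{2i}+1)/2$ or $p^{2i}-p^i+1$, respectively.
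\end{proof}

\section{Divisibility: A Short Relation}\label{S:relation}

For $D\in\ZN$, let $\|D\|$ be the least number of terms $\pm p^i$ with sum $D$.
This function is subadditive and submultiplicative.
Implied constants in this section depend only on $p$.

\begin{proposition}\label{P:relation}
If $d$ satisfies \eqref{E:digit}, there is a nonzero $B\in\ZN$ with $\|B\|\ll1$ and $\|Bd\|\ll1$.
\end{proposition}

If there were no such $B$, we could make the digits of $dx$ look random at a small cost in $w(x)$, and then bias them upward.
The biasing step resembles one used for constraint satisfaction problems in \cite{Barak}.

\begin{proof}
Put $\chi_D(y)=\exp(2\pi i Dy/N)$.
We have
\begin{equation}\label{E:norm}
\sum_{l\in\Zn}|1-\chi_D(p^l)|\ll\|D\|\ll\sum_{l\in\Zn}|1-\chi_D(p^l)|^2.
\end{equation}
The first bound reduces to the case $D=\pm1$.
For the second, take $\theta_l\in[-\frac12,\frac12]$ congruent to $p^lD/N$ modulo $1$.
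The integers $D_l=p\theta_l-\theta_{l+1}$ satisfy $\sum_lD_lp^{n-1-l}=D$ and $|D_l|\leq D_l^2\ll\theta_l^2+\theta_{l+1}^2$.

Let $H\geq102$ be a constant, to be chosen in terms of $p$.
Let $L$ be the least value of $\|Bd\|$ with $0<\|B\|\leq H$.
Fix a $B$ that attains it, and put $A=Bd$.
Note that $L\leq hn$.
We assume that $L$ is large and derive a contradiction.
Call $D$ {\it resonant} if $\|Dd\|\leq L^{0.95}$.
By the choice of $L$, a signed sum $D$ of at most four resonant elements is zero whenever $\|D\|\leq H$.
We need three further facts.

(a) {\it No integer $m$ with $0<|m|\leq2L$ has $\|md\|\leq2L^{0.95}$.}
Two of the sums of $51$ distinct powers $p^l$ with $0\leq l<L^{0.02}$ are congruent modulo $m$.
Their difference $mm'$ has $0<\|mm'\|\leq H$ and $\|m'\|\ll L^{0.02}$, so we would have $\|mm'd\|<L$.

(b) {\it For $0<|m|\leq L$, at most one $D$ with $\|D\|\leq2$ makes $m+D$ resonant, and it is nonzero.}
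This is now clear.
We call this element $D_m$ when it exists.
It has at most two expressions $\pm p^l\pm p^{l'}$.

(c) {\it Let $\cM$ be the set of $m\in[1,L]$ that are not powers of $p$ and have $\|D_m\|=1$. Then $\sum_{m\in\cM}1/m\ll H^{-1/2}$.}
For $m\in\cM$ we have $m+D_m\neq0$, so $m\geq H$.
If $m_1+m_2=m_3+m_4$ in $\cM$, then $D_{m_1}+D_{m_2}=D_{m_3}+D_{m_4}$.
This sum is nonzero by (a), so its terms agree in pairs, and then (a) gives $\{m_1,m_2\}=\{m_3,m_4\}$.
Hence $\cM$ has $O(\sqrt X)$ elements up to $X$, and (c) follows.

We now construct a random $x$.
Put $\delta=L^{-1.3}$ and $\theta=L^{-0.51}$, and write $B=B_+-B_-$ with $w(B_\pm)\leq H$.
Form random subsets $S$ and $T$ of $\Zn$ by including elements independently with probabilities $L^{-0.9}$ and $\delta$, respectively.
Let
\[
x_0=\sum_{i\in S}p^i+B_-\sum_{i\in T}p^i,\qquad y=dx_0.
\]
By \eqref{E:norm}, if $D$ is not resonant, then $|\E(\chi_D(y)\mid T)|\leq\exp(-cL^{0.05})$ for some $c=c(p)>0$.
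We omit such terms below, since their coefficients total at most $nL^{O(1)}$.

By \cite{Vaaler}, the function $\{t\}-\frac12$ has a real minorant $\sum_{|m|\leq L}a_m\exp(2\pi imt)$ with $a_0\ll1/L$ and $a_m=-1/(2\pi im)+O(1/L)$ for $m\neq0$.
Put $\alpha=\sum_{1\leq p^l\leq L}a_{p^l}$, so that $1\ll|\alpha|\ll1$.
Put $\gamma_i(m)=\chi_{mA}(p^i)-1$ and
\[
g_i=2\theta\operatorname{Re}\sum_{l\in\Zn}\alpha\,\gamma_{l+i}(1)\chi_{p^l}(y).
\]
Let $P_i$ be the point of $[0,1]$ nearest to $\frac12+g_i$.
Obtain $x$ from $x_0$ by adding $p^iB$ with probability $P_i$, independently for each $i\in T$.
Then $\E w(x)\ll nL^{-0.9}$.
Now \eqref{E:digit} implies that
\[
w(x)\geq\frac{w(dx)}{p-1}-\frac n2=\sum_{l\in\Zn}\Bigl(\Bigl\{\frac{p^ldx}N\Bigr\}-\frac12\Bigr),
\]
and therefore
\begin{equation}\label{E:expand}
\E w(x)\geq\sum_{l\in\Zn}\sum_{|m|\leq L}a_m\,\E\Bigl(\chi_{mp^l}(y)\prod_{i\in T}\bigl(1+P_i\gamma_{l+i}(m)\bigr)\Bigr).
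\end{equation}

We expand the product, noting that $\sum_i|\gamma_i(m)|\ll L\log L$ and $\sum_m|a_m|\ll\log L$.
The terms with three or more factors $\gamma$ contribute $O(nL^{-0.9}\log^4L)$.
No nonzero frequency in $g_i^{100}$ is resonant, and the powers of $p$ form a dissociated subset of $\ZN$.
So Rudin's inequality \cite[\S4.5]{TV} gives $\E(g_i^{100}\mid T)\ll(\theta^2L)^{50}=1/L$.
In the remaining terms we may therefore replace $P_i$ by $\frac12+g_i$, with total error $O(n/L)$.

The terms that now contain no $g_i$ contribute $O(n/L)$, by (a).
Those with two factors $\gamma$ and at least one $g_i$ contribute $O(n\theta\delta^2L^2\log^3L)$, by (b).
There remain those with one $\gamma$ and one $g_i$.
Here the zero frequency occurs when $|m|$ is a power of $p$, and it contributes
\[
2n\theta\delta|\alpha|^2\sum_i|\gamma_i(1)|^2\gg n\theta\delta L=nL^{-0.81}.
\]
The other resonant frequencies have $|m|\in\cM$, and by (c) they contribute $O(n\theta\delta LH^{-1/2})$.
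For a suitable $H$, then, \eqref{E:expand} gives $\E w(x)\gg nL^{-0.81}$, which is absurd when $L$ is large.
\end{proof}

\section{Divisibility: Passage to a Number Field}\label{S:transfer}

Let $\sigma^k=p$ for a positive integer $k$.
Put $R=\Z[\sigma,\sigma^{-1}]$, $\cO=\Z_p[\sigma]$, and $\omega=1/(1-\sigma)=\sum_{i\geq0}\sigma^i$.
The order of $\omega$ modulo $R$ is $p-1$.
Every element of $\Q(\sigma)$ has a $\sigma$-adic expansion with digits in $[0,p-1]$, and another with {\it balanced} digits in $[-h,h]$.
Both are eventually periodic.
A carry moves from position $i$ to position $i+k$, and we call a residue class of positions modulo $k$ a {\it lane}.

For $D\in\Q(\sigma)^\times$, put $\cS=R+DR+\Z(D-1)\omega$.
We call $D$ {\it admissible} if the following holds.
\begin{quote}
Whenever $j,\kappa\in\Q(\sigma)$ satisfy $Dj+\kappa\in\cS$, and each has infinitely many nonzero digits in every lane, the mean digit of $j$ plus the mean digit of $\kappa$ is at least $h$.
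\end{quote}
If $D$ is admissible, then so are $\sigma^{\pm1}D$ and $1/D$.

We connect this notion with finite fields by a limiting process.
Consider a sequence of homomorphisms from a finitely generated abelian group to $\Z$, or to groups $\Zn$ in which the least prime factor of $n$ tends to infinity.
Along a subsequence, each element lies eventually inside or eventually outside the kernels.
The quotient by the elements of the first kind is a free abelian group $\Gamma$, which we call the {\it limit group} and write multiplicatively.
The induced maps are eventually injective on each finite subset of $\Gamma$.

Suppose that some $\phi\in\Gamma$ always maps to $1\in\Zn$, or always to a positive $k\in\Z$.
Then $\Z[\Gamma]$ maps to $\ZN$ or to $R$, with $\phi\mapsto p$.
An element outside the ideal $(\phi-p)$ eventually has nonzero image.
Indeed, it is congruent to a nonzero element with coefficients in $[-h,h]$, and these are eventually the balanced digits of the image.

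For maps $\pi_n\colon\Gamma\to\Zn$ and $\gamma\neq1$, the mean of $\exp(2\pi it\pi_n(\gamma)/n)$ over the units $t$ of $\Zn$ is a normalized Ramanujan sum, which tends to $0$.
By Weyl's criterion, for each homomorphism $\xi\colon\Gamma\to\R/\Z$ there are units $t_n$ with
\begin{equation}\label{E:Weyl}
t_n\pi_n(\gamma)/n\to\xi(\gamma)\quad\text{for all }\gamma\in\Gamma.
\end{equation}

\begin{lemma}\label{L:transfer}
With $\pi_n$ as above, let $A,B\in\Z[\Gamma]$, and suppose that for each $n$ in the sequence some $d$ satisfies \eqref{E:digit} and $Bd=A$ in $\ZN$.
Let $\pi\colon\Gamma\to\Z$ have $k=\pi(\phi)>0$, and suppose that the images $\pi(A),\pi(B)\in R$ are nonzero.
Then $D=\pi(A)/\pi(B)$ is admissible.
\end{lemma}

\begin{proof}
Let $j$ and $\kappa$ be as in the definition.
There are $m\in\Z$ and $x\in\Q(\sigma)$ with $j\equiv m\omega+\pi(B)x$ and $\kappa\equiv-m\omega-\pi(A)x$ modulo $R$.
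The digits $x_i$, $j_i$, $\kappa_i$, and the carries in these two computations, eventually have a common period $\Pi$.
We regard them as functions on $\Z/\Pi\Z$.

Apply \eqref{E:Weyl} with $\xi=\pi/\Pi$, and put $f(i)=\lfloor\Pi\{t_ni/n\}\rfloor$.
The values of $f$ are asymptotically equidistributed.
For each $\gamma$, we have $f(i+\pi_n(\gamma))\equiv f(i)+\pi(\gamma)\pmod\Pi$ for all but $o(n)$ of the $i\in\Zn$.
Let $X=\sum_ix_{f(i)}p^i$ and $J=mN/(p-1)+BX$.
Since $d\equiv1\pmod{p-1}$, we have $dJ=mN/(p-1)+AX$.
Hence
\[
J=\sum_i(j_{f(i)}+\epsilon_i)p^i,\qquad-dJ=\sum_i(\kappa_{f(i)}+\epsilon_i')p^i,
\]
where the errors are bounded and vanish at all but $o(n)$ places.
As no lane of $j$ or $\kappa$ is eventually zero, the borrows caused by negative errors also affect only $o(n)$ places.
So $J$ and $-dJ$ have expansions with nonnegative digits, not all zero, whose means tend to the mean digits of $j$ and $\kappa$.
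If the sum of these were less than $h$, then $J$ would be nonzero and would violate \eqref{E:digit}.
\end{proof}

\section{Divisibility: The Carry Graph}\label{S:graph}

\begin{proposition}\label{P:model}
Every admissible $D$ has the form $\sigma^l(1+\sigma^a)/(1+\sigma^b)$ with $l,a,b\in\Z$.
\end{proposition}

Carry sequences and their graphs were used in \cite{HX,LL,KL} to verify digit inequalities for given exponents.
Here we use a graph to recover the exponent from the inequality.
We may assume that $D$ is a unit of $\cO$ other than $1$.
Let $v$ be the valuation with $v(\sigma)=1$, and put $\sigma^\infty=0$.

\begin{step}[The Graph]\label{St:graph}
The vertices are the elements $z\in\Q(\sigma)\cap\cO$.
For digits $j_0,\kappa_0\in[0,p-1]$ with $Dj_0+\kappa_0\equiv z\pmod\sigma$, there is an edge from $z$ to $(z-Dj_0-\kappa_0)/\sigma$, with {\it label} $(j_0,\kappa_0)$ and {\it cost} $j_0+\kappa_0$.
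The labels along an infinite path from $z$ are the digits of a solution of $Dj+\kappa=z$.
Only finitely many vertices can be reached from $z$, since they have bounded denominators and bounded conjugates.
Every vertex has an outgoing edge with $j_0\kappa_0\neq0$.
Write $u_i$ for the cost of the edge in position $i\geq0$ of a path.

{\it Type I: $D\not\equiv1\pmod\sigma$.}
By the Cauchy--Davenport theorem, every vertex has an edge of cost at most $h$.
We define the {\it excess} at position $i$ to be $e_i=u_i-h$.

{\it Type II: $a=v(D-1)>0$.}
Put $\tau=\sigma^a$.
When speaking of excess we use only edges of cost less than $p$.
Then $u_0,\dots,u_{a-1}$ are the first digits of $z$, and the $u_i+1$ edges available at position $i$ determine distinct values of $u_{i+a}$.
We define the excess to be $e_i=u_i+u_{i+a}-2h$.

In both types an edge of excess at most $0$ is always available.
So from every vertex there is a path of mean cost at most $h$, whether or not $D$ is admissible.
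\end{step}

\begin{step}[Ground Vertices]
Edges preserve each coset of $R+DR$ in $\cS$.
In a given coset, take a strongly connected component that no edge leaves.
It has a closed walk containing $k$ consecutive edges with $j_0\kappa_0\neq0$.
Splicing into it many copies of a closed walk of mean cost less than $h$ would contradict admissibility.
So the total excess of a path in the component, which we call its {\it level}, is bounded below.
The end of a path of least level is a {\it ground vertex}, meaning a vertex in $\cS$ from which no path has negative level.
Thus every coset contains a ground vertex.

From now on all paths start at ground vertices.
An edge of excess $t>0$ is a {\it flip} of size $t$, and one of excess $-t$ is a {\it defect} of size $t$.
We constantly use two facts: a defect is never larger than the current level, and a path of level $0$ ends at a ground vertex.
Apart from prescribed flips, we take edges of least excess unless we say otherwise.
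\end{step}

\begin{step}[Pending Digits]
Given a finite path from $z$, extend its cost sequence by making all later excesses zero.
Put $u=\sum u_i\sigma^i$, and solve $j+\kappa=u$ and $Dj+\kappa=z$ in $\cO$.
The first digits of $\kappa$ are those in the labels of the path.
The later ones depend only on the last vertex, and we call them {\it pending}.
Let $\kappa^0=\sum y_m\sigma^m$ be the value of $\kappa$ for the empty path.
A path is determined by $e=\sum e_i\sigma^i$, regarded as a polynomial, and
\begin{equation}\label{E:pending}
\kappa=\kappa^0+eQ,\qquad
Q=\begin{cases}D/(D-1)&\text{in Type I,}\\ D\tau/((D-1)(1+\tau))&\text{in Type II.}\end{cases}
\end{equation}
An edge of excess $0$ simply shifts the pending digits.
So a condition on the $y_m$ that holds for all ground vertices also holds after any forward shift.
\end{step}

\begin{step}[Type I: The Labels Vary]\label{St:vary}
We claim that the paths of excess zero from all the ground vertices cannot eventually repeat one and the same label $(j_0,\kappa_0)$.
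If they did, every ground vertex would be congruent to $j_0(D-1)\omega+h\omega$ modulo $R+DR$.
Then $\cS=R+DR$ and $h\omega\in\cS$.
Write $(D-1)\omega=r+Dr'$ with $r,r'\in R$, and put $B=1-(1-\sigma)r'$.
Then $BD=1+(1-\sigma)r\in R$, so $B\cS\subseteq R$.
This gives $h\omega\equiv Bh\omega\equiv0\pmod R$, which is false.

In particular, at least two residues modulo $\sigma$ have no edge of cost less than $h$.
For $p\geq7$, Cauchy--Davenport then shows that $\{0,1,D\}+\{0,1,D\}$ has at most five elements modulo $\sigma$.
So $D\equiv2$, $1/2$, or $-1$, which is automatic for $p=5$.
Inverting $D$ if necessary, we assume that $D\equiv2$ or $D\equiv-1$.
\end{step}

\begin{step}[Type I with $D\equiv2$]
Write $Q=\sum Q_m\sigma^m$, with $Q_0=2$ and $Q_m=0$ for $m<0$.
At a pending digit $y$, the least excess is $-\lfloor y/2\rfloor$, and excess $0$ is available if $y\leq h$.
So a ground vertex has all $y_m\in\{0,1\}$.
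By Step \ref{St:vary}, {\it for each $m$ both values of $y_m$ occur}.
We have $Q\neq2$, for otherwise $D=2$, and a ground vertex congruent to $-2\omega$ would have almost all $y_m=2$.
Let $b=v(Q-2)$ and $\lambda=\sigma^b$.

A flip of size $1$ at position $0$ gives a path $e=1-\sigma^\nu$ with $\nu\leq\infty$.
We show by induction on $m>0$ that $Q_m\leq2$ and
\begin{equation}\label{E:single}
y_m+Q_m-Q_{m-\nu}\in\{0,1\}.
\end{equation}
No carry enters position $m$, so \eqref{E:single} holds modulo $p$.
Thus $y_m+Q_m$ is congruent to an element of $[0,3]$ for both values of $y_m$.
This gives $Q_m\leq2$, and then \eqref{E:single} holds exactly.

If $Q_b=2$, then always $\nu=b$, and \eqref{E:single} forces $Q_m=Q_{m-b}$ for $m>0$.
So $Q=2/(1-\lambda)$ and $D=2/(1+\lambda)$, as desired.
It remains to rule out $Q_b=1$.
In that case \eqref{E:single} with $y_b=1$ gives $|Q_m-Q_{m-b}|\leq1$ for $m>0$.

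We first observe that
\begin{equation}\label{E:parity}
(1-\sigma^g)Q\neq A(\sigma)\quad\text{for }g>0\text{ and }A\in\Z[X]\text{ with }A(1)\text{ odd}.
\end{equation}
Otherwise $D=A/(A-1+\sigma^g)$, and a ground vertex in $R+DR$ gives $(1-\sigma^g)\kappa^0\equiv hA\omega\equiv h\omega\pmod R$.
The balanced digits of the left side lie in $\{0,\pm1\}$, while those of any element of $h\omega+R$ are eventually $\pm h$.

By \eqref{E:parity}, $Q$ differs from $2+\lambda/(1-\lambda)$, first at some position $c>b$.
Consider a flip of size $2$ at position $0$.
It sends a carry $\chi$ to position $k$, where $\chi=1$ if $p=5$ and $y_0=1$, and $\chi=0$ otherwise.
It produces a defect at $b$.

{\it Suppose that $b\nmid c$}, so that $Q_c=1$.
Before $c$, the digits at positions not divisible by $b$ are at most $2$, and we pass them with excess $0$.
There is then a defect at $c$.
So no further defect can occur at a multiple of $b$, and the path is $e=2-\lambda-\sigma^c$.
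Its digits are $0$ or $1$ except at positions $0$ and $k$.
Put $\delta_m=2Q_m-Q_{m-b}-Q_{m-c}$, which lies in $[-3,3]$ for $m>0$.
Inductively, no carry other than $\chi$ occurs and $\delta_m=0$ for $m\neq0,k$, since both values of $y_m$ occur.
(At $m=k$, the case $y_0=0$ gives $|\delta_k|\leq1$, so no carry leaves position $k$.)
Since $\delta_{2b}$ is odd, we obtain $k=2b$ and
\[
(2-X^b-X^c)\sum_mQ_mX^m=4\pm X^{2b}.
\]
The series is eventually periodic, so its poles are simple and are roots of unity.
They must be $g$th roots of unity, where $g=\gcd(b,c)$.
So $(1-X^g)\sum Q_mX^m$ is a polynomial whose value at $1$ divides $4\pm1$, contrary to \eqref{E:parity}.

{\it Suppose that $b\mid c$}, so that $Q_c=1+\gamma$ with $\gamma=\pm1$.
The path is $e=2-\lambda-\sigma^\nu$ for some $\nu\leq\infty$, and no carry other than $\chi$ arises before $c$.
As before, $y_c+1+2\gamma$, increased by $\chi$ if $c=k$, must be congruent to an element of $[0,3]$.
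This forces $p=5$ and $c=k$.
It also forces $y_0+y_k\neq0$ if $\gamma=-1$, and $y_0=y_k$ if $\gamma=1$.
Moreover, if $y_{ib}=1$ for some $0<ib<k$, then \eqref{E:single} gives $y_k+\gamma\in\{0,1\}$.

If $\gamma=-1$, these conditions make $y_m=1$ for all large $m$, contrary to Step \ref{St:vary}.
If $\gamma=1$, the digits of every ground vertex have period $k$.
By \eqref{E:single} with $\nu=b$, so does $Q_m-Q_{m-b}$ for $m>b$.
As the $Q_m$ are bounded, $Q_{k+b}=Q_b=1$.
Take $y_0=y_k=1$, so that $y_b=\dots=y_{k-b}=y_{k+b}=0$, and use the flip of size $4$ with label $(2,4)$.
If $k=2b$, we meet the digits $4,3,4$ at positions $b,k,k+b$.
If $k>2b$, we meet $4,2,2,3$ at $b,2b,k,k+b$.
Either way the defects total at least $5$, a contradiction.
\end{step}

\begin{step}[Elimination of $D\equiv-1$]
Here we use the balanced pending digits of $s=j-\kappa$.
We have $s=s^0+eE$ with $E=(1+D)/(1-D)$, and inverting $D$ negates $E$.
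At a digit $y$ the least excess is $|y|-h$.
So a ground vertex has digits $\epsilon_mh$ with $\epsilon_m=\pm1$, and by Step \ref{St:vary} both signs occur for each $m$.
A flip of size $2$ at position $0$ causes no carry.
A flip of size $1$ sends the carry $\epsilon_0$ along its lane.
This carry reverses signs equal to $\epsilon_0$ until it meets the opposite sign, where it causes a defect.

A ground vertex in $R+DR$ rules out several values of $E$.
If $E=0$, then $s^0\in R$ has finitely many nonzero balanced digits, which is absurd.
Put $b=v(E)>0$ and $\lambda=\sigma^b$, and recall that $u=h\omega$ has order $2$ modulo $R$.

If $E=-\lambda/(1-\lambda)$, then $j+(2\lambda-1)\kappa=\lambda u+(1-\lambda)s^0\in R$.
If $p=5$ and $E=-5/2$, then $7j+3\kappa=5u+2s^0\in R$.
In both cases $(\sigma^k-1)\eta\equiv h\omega\pmod R$ for some $\eta$ with digits in $\{0,\pm1\}$.
This is impossible: the balanced digits on the left have bounded partial sums along each lane, while those on the right are eventually constant and nonzero on it.

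Let $\beta$ be the balanced digit of $E$ at $b$.
After a flip of size $1$, the digit at $b$ is congruent to $\epsilon_bh+\beta+\chi$, where $\chi\in\{0,\epsilon_0\}$ is the incoming carry.
It must have magnitude at least $h-1$ for both signs $\epsilon_b$, so $|\beta|\leq2$.
If $|\beta|=2$ and $p\geq7$, a flip of size $2$ gives a defect of size at least $3$ for one of the signs.
So we may assume that $\beta=-1$, or that $p=5$ and $\beta=2$.

{\it Suppose that $\beta=-1$.}
Let $Z=(1-\lambda)E+\lambda\neq0$ have first nonzero digit $\gamma$, at position $c>b$.
Let $\epsilon_b=1$.
A flip of size $2$ is followed by a defect of size $2$ at $b$, so $\epsilon_ch+2\gamma\equiv-\epsilon_ch$, that is, $\gamma=-\epsilon_ch$.
Now use a flip of size $1$.
If $\chi=-1$, there is a defect of size $2$ at $b$.
If $\chi=0$, there is a defect at $b$ and another at $c$, where the digit is $0$ or $\pm1$.
So $\chi=1$, which means that $k\mid b$ and $\epsilon_{b-k}=1$.

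It follows that the signs are eventually constant on each lane, and by Step \ref{St:vary} both constants occur.
Flip by $1$ in a lane of positive signs.
If $c\neq2b$, we meet the digit $0$ at $c$, which is impossible.
So $c=2b$ and $\gamma=-h$.
Now flip by $1$ in a lane of negative signs.
There is a defect at $b$, and a carry $-1$ runs on to $2b$, where the digit is $-h-1-h\equiv0$.
This is a contradiction.

{\it Suppose that $p=5$ and $\beta=2$.}
After a flip of size $1$, the digit $2\epsilon_b+2+\chi$ at $b$ must be nonzero modulo $5$, and it gives a defect if $\chi=0$.
Since $\epsilon_b=-1$ occurs, $k\mid b$.
The carry cannot stop before $b$, as that would give two defects.
So always $\epsilon_0=\dots=\epsilon_{b-k}$ along the lane, and never $\epsilon_0=\epsilon_b=1$.
If $k<b$, all signs would be negative.
Hence $b=k$.

Put $Z=-4E-10\neq0$.
Let $c$ be the first position not divisible by $k$ at which $Z$ has a nonzero digit, or $c=v(Z)$ if there is none, and let $\gamma$ be that digit.
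If $\epsilon_k=-1$, a flip of size $1$ and the defect at $k$ add $Z$ to the later digits, whence $\epsilon_c=\gamma$.
Choose a ground vertex with $\epsilon_c=-\gamma$.
Then $\epsilon_k=1$ and $\epsilon_{2k}=-1$.
A flip of size $2$ gives a defect at $k$, and another at $2k$ if $k\mid c>2k$.
Unless $c=2k$, it then meets the digit $0$ at $c$, which is impossible.

Therefore $E\in\Q$, $c=2k$, and $\gamma=1$.
So at every ground vertex the signs alternate along lanes from position $k$ on, and $3s^0\in R$.
Adding $Z$ reverses the sign at $2k$, and either none or all of the signs at $3k,4k,\dots$.
Hence $Z=-100$ or $-100/6$, that is, $D=43/47$ or $1/4$.
A ground vertex in $R+DR$ gives $45u-2s^0\in R$ or $5u-3s^0\in R$, respectively.
Either way an odd multiple of $u$ lies in $R$, which is false.
This finishes Type I.
\end{step}

\begin{step}[Type II: The Rules]
Call position $i$ {\it full} if $u_i=2h$ and {\it empty} if $u_i=0$.
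We refer to $u_i$ as its {\it value}.
A {\it class} is a residue class of positions modulo $a$.
It is {\it closed} if its positions are alternately full and empty, and {\it open} otherwise.
At a position with value $u$ and pending digit $y$, the edges correspond to the excesses $e\in[u-2h,u]$ for which $y+eQ$ is congruent to an element of $[0,u]$.
If there is no defect, these excesses are exactly $0,\dots,u$.
When $1\leq u\leq p-3$, this forces $Q\equiv\pm1\pmod\sigma$.

So if $Q\not\equiv\pm1$, all classes at all ground vertices are closed.
But then a flip of size $1$ at a full position $0$ is followed by a defect at or before $a$, and this leaves the class of $0$ open.
Hence $Q\equiv\pm1$.
Inverting $D$ changes this sign, so we assume that $Q\equiv1$.

Now a digit $y\neq0$ at a position of value $u<2h$ gives a defect of size $\min(y,2h-u)$.
So at a ground vertex, $y_m=0$ unless $m$ is full.
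A flip of size $1$ is possible at any nonempty position $i$, and it causes a carry only if $y_i=p-1$.
We have $Q\neq1$, for otherwise $D=1+\tau$, and a ground vertex congruent to $-\omega$ would have almost all $y_m=1$.
Let $\beta$ be the first nonzero digit of $Q-1$, at position $b$, and put $\lambda=\sigma^b$.
We shall prove that $Q=1/(1-\lambda)$, which means that $D=(1+\tau)/(1+\tau\lambda)$.

We say that we are in the {\it closed case} if no ground vertex has an open class.
In that case, on a path of level $1$ whose only open class has the values $2h-1$ and $1$, a defect can occur only at a position of value $2h-1$.
\end{step}

\begin{step}[The Digit $\beta$]\label{St:beta}
Suppose that $\beta\geq2$.
If a ground vertex has an open class, flip by $1$ at a position $0$ of that class.
Choose this position with $u_b\leq h$ if $a\nmid b$, and with $u_0\geq h$ if $a\mid b$.
The defect at $b$ has size at least $2$ unless $p=5$, $u_0=2$, and $b\equiv a\pmod{2a}$, and in that event it closes the class.
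So there are two possibilities left.

{\it Some ground vertex has $0$ full and $b$ empty.}
A flip of size $1$ shows that $\beta=p-1$ and that a carry runs from $0$ to $b$.
A flip of size $2$ then meets the digit $p-1$ at $b$.
This is possible only if $p=5$, $b\equiv a\pmod{2a}$, and the path is $2-2\lambda$.
If $b>a$, then $2+\tau-3\lambda$ is also a path of level $0$.
Position $a+b$ is empty on both paths, and their digits there differ by \eqref{E:pending}, a contradiction.

If $b=a$, the same reasoning applies at every full position.
So all full positions have the digit $4$, and $k=a$, since otherwise the carry from position $k$ would have to pass through the empty position $a$.
Let $x$ be the digit of $Q$ at $2a$.
The path $2-2\lambda$ has digit $4+2x-8+1\equiv0$ there, so $x=4$.
The path $3-\lambda$ then has digit $4+12-4+2\equiv4$ at the empty position $2a$, while its level is at most $2$.
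This is a contradiction.

{\it We are in the closed case, with $0$ and $b$ both full.}
Let $P_1$ be the path with a flip of size $1$ at $0$.
It has $e=1-\sigma^\nu$ with $2a\leq\nu\leq\infty$, and its digits vanish at the originally empty positions.
Let $P_2$ have flips of size $1$ at both $0$ and $a$.
Its digits between $a$ and $a+b$ agree with those of $P_1$, and at $a+b$ it meets the digit $\beta$.
So $\beta=2$, and the resulting defect opens a class at level $0$, a contradiction.

Thus $\beta=1$.
\end{step}

\begin{step}[Transfers]
Suppose from now on that $T=(1-\lambda)Q-1\neq0$, and put $c=v(T)>b$.
A {\it transfer} at $i$ is a path $e=\sigma^i(1-\lambda)$.
It exists if $i$ is nonempty, $i+b$ is not full after the flip, and, when $2a\mid b$, the class of $i$ is open.
Indeed, the digit at $i+b$ is then $1$ or $2$.
An earlier defect would give level $-1$ unless it made $i+b$ full.
Such a defect can come only from a carried $1$ at a position of value $2h-1$, which we pass with excess $0$.
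A transfer adds $\sigma^i(1+T)$ to $\kappa$ and ends at a ground vertex.
Hence
\begin{equation}\label{E:full}
\text{after a transfer at $i$, position $i+c$ is full or has received a carry.}
\end{equation}
A transfer from an open class causes no carry before $i+c$.

{\it Suppose that $b\equiv a\pmod{2a}$.}
A transfer at $0$ lowers the value at multiples of $2a$ by $2$.
So we may assume that the class of $0$ is open, with $u_0\geq h$.
If it stays open after a transfer at $0$, then $c$ lies in a closed class, and a further transfer at an odd multiple of $a$ contradicts \eqref{E:full}.
Otherwise $p=5$ and $u_0=u_a=2$.
Comparing the transfers at $0$ and $a$ gives $c\equiv a\pmod{2a}$, so $c>2a$.
After the transfer at $0$, consider a transfer at any later odd multiple $x$ of $a$.
By \eqref{E:full}, the digit at $x$ is $p-1$ and a carry runs from $x$ to $x+c$.
The digit $p-1$ at $x+2a$ must be cleared by the same carry.
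So $k$ divides $\gcd(2a,c)=a$, and the carry stops at $x+a$, a contradiction.

{\it Suppose that $2a\mid b$.}
If the class of $0$ is open, the transfers at $0$ and $a$ make both $c$ and $a+c$ full, which is absurd.
So we are in the closed case.

{\it Suppose that $a\nmid b$.}
If a ground vertex has $u_0\geq2$ and $u_b\leq2h-2$, a transfer opens both of these classes.
Transfers at even and at odd multiples of $a$ are then possible, and \eqref{E:full} gives $u_c,u_{a+c}\geq2h-1$, which is absurd.
So at every ground vertex, $U=\{i:u_i\geq2\}$ is invariant under translation by $b$ modulo $2a$, and $u_i\geq2h-1$ on $U$.
Transfers preserve $U$.

If there is an open class, we can go on making transfers at positions of value $1$ forever, as each one opens the class of its defect.
Since only finitely many vertices are reached, one of these transfers, say at $0$, does not increase the mean pending digit.
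It writes $T=\sum T_m\sigma^m$, where the changes of digit $T_m\in(-p,p)$ are supported on $U$ and have mean at most $0$.
Follow it by a transfer at an odd multiple $x$ of $a$.
This adds $1$ at $x$ and adds $T_m$ at $x+m\notin U$, yet all digits outside $U$ must remain zero.
The only possible carry starts at $x$, and it ends on meeting a negative $T_m$.
So at most one $T_m$ is negative, and hence almost all vanish.
For large $x$ the digit at $x$ is then still $0$, so there is no carry, and $x+c\notin U$ contradicts \eqref{E:full}.
\end{step}

\begin{step}[The Closed Case]
We are left with the closed case, in which the set $U$ of full positions of each ground vertex satisfies $U+b=U$ modulo $2a$.
Call $i\in U$ a {\it top} if $i+k\notin U$.
Take $0\in U$, and let it be a top if there is one.

Suppose first that $0$ is a top and $k=c$.
A flip of size $1$ cannot cause a defect at $k$.
So the first digit of $T$ is $p-1$, and every top has the digit $p-1$.
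A flip of size $2$ then meets the digit $p-1$ at $k$.
This requires that $p=5$, that $k\equiv a\pmod{2a}$, and that no defect occur earlier.
As position $2a$ would give a defect if $2a<k$, we have $k=a>b$.
The defect at $k$ now exchanges full and empty positions in one class only, which destroys the invariance $U+b=U$.
So this situation does not arise.

If $k<c$, every top of every ground vertex has a digit at most $p-2$, since otherwise a flip there causes a defect outside $U$.

Now consider the paths $P_1$ and $P_2$ of Step \ref{St:beta}.
They are $1-\sigma^\nu$ and $1+\tau-\tau\lambda-\sigma^{\nu'}$, where $\nu\equiv0$ and $\nu'\equiv b\pmod{2a}$, and $2a\leq\nu,\nu'\leq\infty$.
Let $\kappa_1$ and $\kappa_2$ be given by \eqref{E:pending}.
The digits of $\kappa^0$, $\kappa_1$, and $\kappa_2-\tau$ are supported on $U$.
Put
\[
X_0=\kappa^0+\frac1{1-\lambda},\qquad X_1=\kappa_1+\frac{\sigma^\nu}{1-\lambda},\qquad X_2=\kappa_2-\tau+\frac{\sigma^{\nu'}}{1-\lambda}.
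\]
The digits of $X_0$ through position $c$, and those of $X_1$ and $X_2$ through $a+c$, are also supported on $U$.
For if there are no tops, carries stay in $U$.
If $k>c$, they arrive too late.
If $0$ is a top and $k<c$, we are adding $1$ only to digits that are at most $p-2$.
But
\[
X_1-X_0=\frac{(1-\sigma^\nu)T}{1-\lambda},\qquad X_2-X_1=\tau T+\frac{(\sigma^\nu-\sigma^{\nu'})T}{1-\lambda}
\]
have valuations $c$ and $a+c$.
So both $c$ and $a+c$ are full.
This contradiction shows that $T=0$ and proves Proposition \ref{P:model}.
\end{step}

\section{Divisibility: Return to the Finite Field}\label{S:return}

We now prove Proposition \ref{P:structure}.
Suppose that it fails along a sequence of pairs $(n,d)$ in which the least prime factor of $n$ tends to infinity.
We pass to subsequences freely.
By Proposition \ref{P:relation}, we have $Bd=A\neq0$, where $A$ and $B$ are sums of a fixed number of terms $\pm p^i$ with fixed signs.
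These exponents $i$, together with $1$, define a limit group $\Gamma$ with $A,B\in\Z[\Gamma]$.

Choose homomorphisms $\Gamma\to\Z$ that are positive on $\phi$ and eventually injective on each finite set.
By Lemma \ref{L:transfer} and Proposition \ref{P:model}, almost all of them give an identity $A(1+\sigma^b)=B\sigma^l(1+\sigma^a)$.
Adjoin three generators mapping to $a$, $b$, and $l$, and form the limit group $\Gamma'\supseteq\Gamma$.
The identity then holds in $\Z[\Gamma']/(\phi-p)$.
As $n$ is eventually coprime to the order of the torsion subgroup of $\Gamma'/\Gamma$, the maps $\pi_n$ extend to $\Gamma'$.
Pass to their limit group, call it $\Gamma$ again, and multiply $d$ by a power of $p$.
We obtain $\tau,\rho\in\Gamma$ such that
\[
z=(1+\rho)d-(1+\tau)\in\ZN
\]
satisfies $Bz=0$.
By assumption $z\neq0$.

Let $Z$ be the group generated by $z$, and let $\ell$ be its order.
Apply \eqref{E:Weyl} with $\xi=0$.
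This presents $\ZN$ as a quotient of a ring $R$ with $k=o(n)$, in which $B$ is a nonzero sum of boundedly many terms $\pm\sigma^{o(n)}$.
Taking the norm of $B$ shows that $\ell=q^{o(1)}$.
If $\tau=\rho^{\pm1}$, we may arrange that $z=(1+\rho)(d-1)$, and then $d-1$ has order at most $2\ell\leq q^{1/5}$.
So $\tau\neq\rho^{\pm1}$.
For any $X\in\ZN$,
\begin{equation}\label{E:noise}
-d(1+\rho)X=y-(1+\tau)X,\quad\text{where }y=-zX\in Z.
\end{equation}
The mean of $w(y)$ over $Z\setminus\{0\}$ is $hn$.
We shall contradict \eqref{E:digit} by making local improvements to $y$.

First we find a digit pattern that occurs often.
The map $y\mapsto(\phi^{-1}\gamma^{-1}y/N)_{\gamma\in\Gamma}$ sends $Z$ to a subgroup $Y_n$ of $(\R/\Z)^\Gamma$, and its coordinates determine the digits of $y$.
The annihilators of the $Y_n$ are ideals of $\Z[\Gamma]$, and we may assume that they converge pointwise to an ideal $I$.
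The uniform measures on the $Y_n$ then converge to Haar measure on the group $Y$ annihilated by $I$.
Since $I$ is finitely generated, $Y_n\subseteq Y$ for large $n$.

Fix one such degree $n'$, and a nonzero $y'$ in the corresponding group $Z$.
As $w(y')$ is a multiple of $2h$ and $n'$ is odd, we have $w(y')>hn'$ after changing the sign of $y'$ if necessary.
Let $y_\gamma$ be the digit of $y'$ in place $\pi_{n'}(\gamma)$.
Neighborhoods in $Y$ of the image of $y'$ have positive measure.
So for each finite $\Omega'\subseteq\Gamma$ and all large $n$, a random $y\in Z$ shows the pattern $(y_\gamma)_{\gamma\in\Omega'}$ on any given translate of $\pi_n(\Omega')$ with probability bounded below.

Next we improve this pattern.
Lift $\pi_{n'}$ to a generic homomorphism to $\Z$ and divide by a generator of its image.
We get a surjection $\pi\colon\Gamma\to\Z$ with $k=\pi(\phi)>0$ and $|\pi(\tau)|\neq|\pi(\rho)|$, such that $y_\gamma$ is a periodic function of $\pi(\gamma)$.
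Let $\bar y\in\cO$ have these digits.
Inverting $\tau$ or $\rho$ if necessary, we may assume that $a=\pi(\tau)$ and $b=\pi(\rho)$ are nonnegative.
Apply Step \ref{St:graph} to $D=(1+\sigma^a)/(1+\sigma^b)$ and the vertex $\bar y$, and insert $k$ edges with $j_0\kappa_0\neq0$ at long regular intervals.
This gives $x,j,\kappa\in\Q(\sigma)\cap\cO$ with
\[
(1+\sigma^b)x=j,\qquad\bar y-(1+\sigma^a)x=\kappa,
\]
where no lane of $j$ or $\kappa$ is eventually zero, and their mean digits add up to less than that of $\bar y$.

Pull the periodic digits of $x$ back to $\Gamma$, and let $X_\Omega\in\Z[\Gamma]$ be their restriction to a large box $\Omega$.
Compute $(1+\rho)X_\Omega$, and subtract $(1+\tau)X_\Omega$ from the pattern, carrying along $\phi$.
A missing carry or an extra borrow dies out within a bounded distance, because $j$, $\kappa$, and $\bar y$ have nonzero digits in every lane.
So the boundary changes the digit sums by at most $o(|\Omega|)$ in the unfavorable direction.
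Thus for a fixed large $\Omega$, the digit sum of the pattern falls by more than the digit sum of $(1+\rho)X_\Omega$.
Take $\Omega'$ to contain all altered places, with a margin of $n'$ places in the direction of $\phi$.

By averaging over $Z\setminus\{0\}$ and using disjoint translates of $\pi_n(\Omega')$, we find a constant $\epsilon>0$, a nonzero $y\in Z$, and a sum $X$ of translates of $X_\Omega$ with
\[
w((1+\rho)X)+w(y-(1+\tau)X)\leq(h-\epsilon)n.
\]
Finally, add to $X$ an integer in $[0,\ell)$ so that $-zX=y$.
Runs of zero digits in $y$, and hence in $y-(1+\tau)X$, have length $O(\log\ell)$.
So this adjustment increases the two weights by $O(\log\ell)=o(n)$, and leaves the second element nonzero.
Now \eqref{E:noise} contradicts \eqref{E:digit}.
This proves Proposition \ref{P:structure}.

\section{Quadratic Forms of Corank Three}\label{S:corank}

Here we prove Theorem \ref{T:corank}, and use its notation.
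In the coordinates $x_m=x^{r^m}$ with $m\in\Zn$, the form is $\sum_m(s_mx_mx_{m+a}+t_mx_mx_{m+b})$, where $s_m=s^{r^m}$ and $t_m=t^{r^m}$.
Its matrix is $L(1,1)$, where
\begin{equation}\label{E:operator}
(L(X,Y)\varphi)_m=s_m\varphi_{m+a}+s_{m-a}XY\varphi_{m-a}+t_mY\varphi_{m+b}+t_{m-b}X\varphi_{m-b}.
\end{equation}
We prescribe the curve $\det L(X,Y)=0$ and reconstruct $L$ from it.
Over the complex numbers this method is Krichever's \cite{Krichever}.
For self-adjoint operators and curves with an involution see \cite{DGNS,GK}, and for the use of a node see \cite{IKN}.
Twisting the line bundle by Frobenius, and the vanishing argument in Lemma \ref{L:vanish}, go back to Drinfeld \cite{Drinfeld}.

Grade Laurent monomials by $\deg X^iY^j=i(a+b)+j(a-b)\in\Zn$.
Those of degree $0$ form a lattice $\Lambda$ of index $n$, in which $X^n$ and $Y^n$ are primitive.
Let $\iota$ be the involution $(X,Y)\mapsto(1/X,1/Y)$, and denote its action on functions and differentials by a bar.

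\begin{lemma}\label{L:curve}
If $n$ is large, there is a $P\in K[\Lambda]$ with Newton polygon $[0,n]^2$ such that $P=(XY)^n\bar P$ and $P(-1,-1)\neq0$, and such that
\[
(XY)^{-n/2}P=y^2(c_0y^2+c_1xy+c_2x^2)+(\text{terms of even degree at least }6)
\]
in local coordinates at $(1,1)$ with $\bar x=-x$ and $\bar y=-y$.
Here $c_0c_2(c_1^2-4c_0c_2)\neq0$, and the coefficient of $x^6$ is nonzero.
\end{lemma}

\begin{proof}
Let $\xi=X^iY^j\neq1$ in $\Lambda$ have $\ell=|i|+|j|$ minimal.
Minkowski's theorem gives $\ell\leq\sqrt{2n}$.
The hypotheses on $a$ and $b$ give $ij\neq0$ and $\ell\geq4$.
The square $[0,n]^2$ meets $\ell+1$ lattice lines parallel to $\xi$, and the outer two meet it in opposite corners.
Complete $\xi$ to a basis $\xi,\zeta$ of $\Lambda$, with $\zeta$ within distance $\ell$ of $1/\ell$ times the diagonal joining these corners.
Put $x=(\xi-1)/(\xi+1)$ and $y=(\zeta-1)/(\zeta+1)$.
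The $\iota$-invariant elements
\[
G_1=\xi-2+\xi^{-1},\quad G_2=(\xi-\xi^{-1})(\zeta-\zeta^{-1}),\quad G_3=\zeta-2+\zeta^{-1}
\]
begin with $4x^2$, $16xy$, and $4y^2$.
Choose $\mu\in\{\xi,\zeta,\xi\zeta\}$ so that $\mu(XY)^n$ is a square in $\Lambda$.
It involves $\zeta$ exactly when $\ell$ is odd.

Start with $(1+X^n)(1+Y^n)$, and add multiples of $(XY)^{n/2}(\mu^{1/2}+\mu^{-1/2})G$, where $G$ runs in order through
\[
1,\ G_1,\ G_2,\ G_3,\ G_3^2\ (\text{if }\ell\geq6),\ G_1^2,\ G_1G_2,\ G_1G_3,\ G_1^3,\ G_1^4.
\]
The exponents of $X$ and $Y$ in these terms differ from $n/2$ by at most $5n/14+O(\sqrt n)$, so they are interior to the square.
The first four choices remove the terms of degree less than $4$.
If $\ell\geq6$, we use $G_3^2$ to make $c_0\neq0$.
If $\ell\leq5$, then $c_0\neq0$ automatically, since $P|_{\xi=1}$ is a monomial times a polynomial in $\zeta$ of degree $\ell$.
The next four choices give the remaining local conditions, as $r\geq3$.

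At $(-1,-1)$ we have $\mu=1$.
If $\ell$ is odd, then $\xi=-1$ there, and $G_1^4$ makes $P(-1,-1)\neq0$.
If $\ell$ is even, then $(\xi,\zeta)=(1,-1)$ there.
For $\ell=4$, $P|_{\xi=1}$ is a nonzero monomial times $(\zeta-1)^4$.
For $\ell\geq6$, the coefficient of $G_3^2$ need only avoid a second value.
\end{proof}

The sides of the Newton polygon are primitive in $\Lambda$.
So a factorization of $P$ in $\bar K[\Lambda]$ would be into two binomials, in $X^n$ and in $Y^n$, and would not allow a point of multiplicity $4$.
Thus $P$ defines an absolutely irreducible curve in $\operatorname{Spec}K[\Lambda]$.
Let $C$ be its smooth projective model, of genus $g$.
It has four rational points $P_1,P_2,P_3=\iota P_1,P_4=\iota P_2$ at infinity, and monomials have divisors given by $\dv X=P_1-P_3$ and $\dv Y=P_2-P_4$.

Four points of $C$ lie over $(1,1)$.
The two branches of nonzero slope give points $O_1,O_2$ fixed by $\iota$.
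The two branches $y=\pm cx^2+\cdots$ give points $O_3,O_4$ exchanged by $\iota$.
All other fixed points lie over $(1,-1)$ or $(-1,1)$.
There is at least one of these, because $P$ has odd multiplicity at $(1,-1)$.

For $m\in\Zn$, let $\cK_m=\bar K(C)X^iY^j$, where $X^iY^j$ is any monomial of degree $m$.
Nonzero elements of $\cK_m$ have divisors on $C$, and we evaluate them at the $O_l$ by putting $X=Y=1$.
The same goes for differentials of degree $m$.
Let $\Fr$ act by raising coefficients to the $r$th power.

Take a differential $\eta_0$ of degree $-a$, defined over $K$, that has simple poles with opposite residues at $O_1$ and $O_2$.
Then $\eta=\eta_0+(XY)^{-1}\bar\eta_0$ has the same properties, and $\bar\eta=XY\eta$.

\begin{lemma}\label{L:divisor}
There are a divisor $E$ over $\bar K$ that avoids $O_1,O_2$, and an element $\gamma\in\cK_1$, such that $\gamma\bar\gamma=1$, $\gamma(O_1)=\gamma(O_2)=1$, $\Fr E-E=\dv\gamma$, and
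\[
E+\iota E=\dv\eta+P_1+P_2+O_1+O_2.
\]
\end{lemma}

\begin{proof}
The right side is invariant under $\iota$ and $\Fr$, and it avoids $O_1,O_2$.
Its multiplicities at the other fixed points are even, since $XY=-1$ there.
So it equals $E_1+\iota E_1$ for some $E_1$, and $\Fr E_1-E_1=G-\iota G$ for some $G$ avoiding $O_1,O_2$.
By adding a multiple of another fixed point, we make $\deg G=0$.
Let $\mu$ be a monomial of degree $(n+1)/2$.
Lang's theorem \cite{Lang} says that $\Fr-1$ is surjective on the Jacobian of $C$.
So there are a divisor $M$ avoiding $O_1,O_2$ and a function $f$ with $\Fr M-M+G=\dv(f\mu)$.
Take $E=E_1+M-\iota M$ and $\gamma=f\mu/\overline{f\mu}$.
\end{proof}

Note that $\deg E=g+1$.
For a divisor $D$ supported at infinity, let
\[
V_m(D)=\{\varphi\in\cK_m:\dv\varphi\geq-E-D,\ \varphi(O_1)=\varphi(O_2)\}.
\]
By Riemann--Roch, $\dim V_m(D)\geq1+\deg D$, with equality when $\deg D$ is large.
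The semilinear map $\Theta\varphi=\gamma\Fr\varphi$ is a bijection from $V_m(D)$ to $V_{m+1}(D)$, so the dimension does not depend on $m$.

\begin{lemma}\label{L:vanish}
We have $V_m(-P_l)=0$ for all $m$ and $l$.
\end{lemma}

\begin{proof}
The four cases are alike, so take $l=3$.
Suppose that $t\geq1$ is maximal with $V_m(-tP_3)\neq0$.
Division by $X$ shows that $V_m(-tP_3-P_1)=0$ for all $m$.
So if $0\neq\varphi\in V_{i(a+b)}(-tP_3)$ with $i\geq0$, then $X^{-i}\varphi$ lies in $V_0(iP_1-tP_3)$ but not in $V_0((i-1)P_1-tP_3)$.
Hence $\dim V_0(iP_1-tP_3)\geq i+1$, which is false for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:corank}]
By Lemma \ref{L:vanish}, each $V_m(0)$ is a line.
Choose a nonzero $\varphi_0\in V_0(0)$ fixed by $\Theta^n$, and put $\varphi_m=\Theta^m\varphi_0$.
Consider the differentials on $C$
\[
\alpha_m=\varphi_{m+a}\bar\varphi_m\eta,\qquad\beta_m=Y\varphi_{m+b}\bar\varphi_m\eta.
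\]
Their residues at $O_1$ and $O_2$ cancel.
By Lemmas \ref{L:divisor} and \ref{L:vanish}, the other poles of $\alpha_m$ are exactly simple poles at $P_1,P_2$, and those of $\beta_m$ are simple poles at $P_1,P_4$.
Let $1/s_m$ be the residue of $\alpha_m$ at $P_1$, and $1/t_m$ that of $\beta_m$ at $P_4$.
Since $\gamma\bar\gamma=1$, we have $s_{m+1}=s_m^r$ and $t_{m+1}=t_m^r$.
So $s=s_0$ and $t=t_0$ lie in $\Fu$.

With $L$ as in \eqref{E:operator},
\[
(L\varphi)_m\bar\varphi_m\eta=s_m\alpha_m+s_{m-a}\bar\alpha_{m-a}+t_m\beta_m+t_{m-b}\bar\beta_{m-b}.
\]
By the residue theorem, the four terms have residues $(1,-1,0,0)$, $(0,0,1,-1)$, $(-1,0,0,1)$, and $(0,1,-1,0)$ at $P_1,\dots,P_4$.
These cancel, so $(L\varphi)_m\in V_{m+a}(-P_1-P_2)=0$.
Hence $\det L(X,Y)$ vanishes on $C$.
It lies in $\bar K[\Lambda]$, is supported in $[0,n]^2$, and has nonzero constant term.
So it is a nonzero scalar multiple of $P$.

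Evaluating $(\varphi_m)_m$ at $O_1$, $O_3$, and $O_4$, relative to local equations for $E$, gives three vectors in the kernel of $L(1,1)$.
They are independent: for large $I$, the elements $X^i\varphi_{-i(a+b)}$ with $0\leq i\leq I$ form a basis of $V_0(IP_3)$, on which evaluation at these three points is surjective.
So $L(1,1)$ has corank at least $3$.

The involution $\iota$ transposes the matrix $(XY)^{-1/2}L(X,Y)$, so its linear part at $(1,1)$ is skew-symmetric.
If the corank were $4$, the quartic part of its determinant would be a constant times the square of a Pfaffian.
If the corank were larger, the quartic part would vanish.
By Lemma \ref{L:curve} it has a simple linear factor, so the corank is $3$.
\end{proof}

\section{Three-Valued Ratios}\label{S:quadratic}

It remains to prove Proposition \ref{P:quadratic}.
Suppose that \eqref{E:ratio} holds, that $\Wfd$ has the values $A>0>B$ and $0$, and that $n$ divides none of $a$, $b$, $a\pm3b$, $b\pm3a$.
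Put $\tau=p^a$, $\rho=p^b$, $g=\gcd(a,b,n)$, and $g_\pm=\gcd(a\pm b,n)$.
Since $d$ is not equivalent to $1$, we have $g_\pm\leq n/3$.

Let $\nu$ be a nonsquare in $\F_p$.
Every $x\in\Fu$ can be written in two ways as $cy^{1+\rho}$ with $c\in\{1,\nu\}$, and then $x^d=cy^{1+\tau}$.
Thus for $s,t\in\Fu$,
\begin{equation}\label{E:form}
\Wfd(-ts^{-1/d})=\frac12\sum_{c\in\{1,\nu\}}\sum_{y\in F}\psi\bigl(c(sy^{1+\tau}+ty^{1+\rho})\bigr).
\end{equation}
If the underlying quadratic form has corank $m$ over $\F_p$, this is $\pm p^{(n+m)/2}$ for odd $m$ and $0$ for even $m$.
So $A$ and $-B$ are powers of $p$.

\begin{lemma}\label{L:symmetric}
We have $A=-B$ and $A^2=q(p^{g_+}+p^{g_-}-p^g)$.
\end{lemma}

\begin{proof}
Let $M$ be the number of $x\in F$ with $x^d+(1-x)^d=1$.
The third power moment gives $M=A+B-AB/q$, and the second gives $A<q$ (see \cite[\S4]{Katz-2015}).
For a solution $x\neq0,1$, write $(x,1-x,-1)=(c_iy_i^{1+\rho})_{i=1}^3$ as above.
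With respect to the diagonal bilinear form on $F^3$ with coefficients $c_i$, both $y$ and $y^{\tau\rho}$ are orthogonal to both $y^\tau$ and $y^\rho$.
So one of these two pairs is linearly dependent, and $x$ lies in the subfield of degree $g_+$ or $g_-$.
Conversely, $x\mapsto x^d$ is additive on each of these subfields.
Hence $M=p^{g_+}+p^{g_-}-p^g$.
If $A>-B$, then $M>\sqrt{pq}$, and if $A<-B$, then $M<0$.
Neither is possible, so $A=-B$.
\end{proof}

\begin{lemma}\label{L:valuation}
We have $A^2\leq qp^g$.
\end{lemma}

\begin{proof}
Join each $i\in\Zn$ to $i\pm a$ and $i\pm b$.
The $g$ components of this graph are Cayley graphs of odd order.
We consider the degree vectors of multisets of edges in one component, writing $\one$ for the all-ones vector and $\delta_v$ for a unit vector.
Each vertex is the only one missed by some matching \cite[Theorem 3.5.1]{GR}.
So $\one-\delta_v$ and $\one+\delta_v$ are degree vectors.
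By Kneser's theorem \cite[\S5.1]{TV}, a nonempty set $S$ of vertices either has at least $|S|+2$ neighbors or is adjacent to the whole component.
Hall's theorem then provides a nonnegative integer matrix supported on adjacent pairs, with row and column sums $\one+2\delta_v$.
So $2\cdot\one+4\delta_v$ is a degree vector too.

In the component of $0$, realize the degree vector
\[
(2\cdot\one+4\delta_0)+(p-4)(\one+\delta_0)+(\one-\delta_g)=(p-1)\one+p\delta_0-\delta_g.
\]
In the component of $i$, for $0<i<g$, realize $(p-1)(\one+\delta_i)$.
This uses $h(n+g)$ edges.
Let $j$ be the sum of $p^i$ over the edges $\{i,i+a\}$ used, and $\kappa$ the sum over the edges $\{i,i+b\}$.
Then $(1+\tau)j+(1+\rho)\kappa=0$ in $\ZN$, so $dj+\kappa\in\{0,N/2\}$.
Since $j+\kappa\equiv h(n+g)\equiv0\pmod{p-1}$, we have $\kappa=-dj$.
Also $j\neq0$, because the number of edges is positive and less than $(p-1)n$.
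Now apply \eqref{E:Stick}.
\end{proof}

The two lemmas give $g_+=g_-=g$ and $A=-B=p^{(n+g)/2}$.
The degree $n/g$ is large and coprime to $2p$, so Theorem \ref{T:corank} applies over the subfield of order $p^g$, with the parameters $a/g$ and $b/g$.
It provides a form of corank $3g$ over $\F_p$.
By \eqref{E:form}, $\Wfd$ then takes a value $\pm p^{(n+3g)/2}$.
This contradiction proves Proposition \ref{P:quadratic} and completes the proof of Theorem \ref{T:main}.

\begin{thebibliography}{99}

\bibitem{AKL} Y.~Aubry, D.~J. Katz, and P.~Langevin. Cyclotomy of Weil sums of binomials. {\it J. Number Theory}, 154:160--178, 2015.

\bibitem{Barak} B.~Barak et al. Beating the random assignment on constraint satisfaction problems of bounded degree. In {\it APPROX/RANDOM}, 2015.

\bibitem{DHKM} H.~Dobbertin, T.~Helleseth, P.~V. Kumar, and H.~Martinsen. Ternary $m$-sequences with three-valued cross-correlation function: new decimations of Welch and Niho type. {\it IEEE Trans. Inform. Theory}, 47:1473--1481, 2001.

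\bibitem{DGNS} A.~Doliwa, P.~Grinevich, M.~Nieszporski, and P.~M. Santini. Integrable lattices and their sublattices: from the discrete Moutard (discrete Cauchy--Riemann) 4-point equation to the self-adjoint 5-point scheme. {\it J. Math. Phys.}, 48, 2007.

\bibitem{Drinfeld} V.~G. Drinfeld. Commutative subrings of certain noncommutative rings. {\it Funct. Anal. Appl.}, 11:9--12, 1977.

\bibitem{GR} C.~Godsil and G.~Royle. {\it Algebraic Graph Theory}. Springer, 2001.

\bibitem{GK} S.~Grushevsky and I.~Krichever. Integrable discrete Schr\"odinger equations and a characterization of Prym varieties by a pair of quadrisecants. {\it Duke Math. J.}, 152:317--371, 2010.

\bibitem{Helleseth} T.~Helleseth. Some results about the cross-correlation function between two maximal linear sequences. {\it Discrete Math.}, 16:209--232, 1976.

\bibitem{HM} F.~Hernando and G.~McGuire. Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions. {\it J. Algebra}, 343:78--92, 2011.

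\bibitem{HX} H.~D.~L. Hollmann and Q.~Xiang. A proof of the Welch and Niho conjectures on cross-correlations of binary $m$-sequences. {\it Finite Fields Appl.}, 7:253--286, 2001.

\bibitem{IKN} A.~Ilina, I.~Krichever, and N.~Nekrasov. Two-dimensional periodic Schr\"odinger operators integrable at energy eigenlevel. arXiv:1903.01778, 2019.

\bibitem{Katz-2012} D.~J. Katz. Weil sums of binomials, three-level cross-correlation, and a conjecture of Helleseth. {\it J. Combin. Theory Ser. A}, 119:1644--1659, 2012.

\bibitem{Katz-2015} D.~J. Katz. Divisibility of Weil sums of binomials. {\it Proc. Amer. Math. Soc.}, 143:4623--4632, 2015.

\bibitem{Katz-Survey} D.~J. Katz. Weil sums of binomials: properties, applications, and open problems. arXiv:1805.10452, 2018.

\bibitem{KL} D.~J. Katz and P.~Langevin. Proof of a conjectured three-valued family of Weil sums of binomials. {\it Acta Arith.}, 169:181--199, 2015.

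\bibitem{KT} N.~M. Katz and P.~H. Tiep. {\it Exponential Sums, Hypergeometric Sheaves, and Monodromy Groups}. Princeton University Press, 2025.

\bibitem{Krichever} I.~M. Krichever. Two-dimensional periodic difference operators and algebraic geometry. {\it Dokl. Akad. Nauk SSSR}, 285:31--36, 1985.

\bibitem{Lang} S.~Lang. Algebraic groups over finite fields. {\it Amer. J. Math.}, 78:555--563, 1956.

\bibitem{LL} G.~Leander and P.~Langevin. On exponents with highly divisible Fourier coefficients and conjectures of Niho and Dobbertin. In {\it Algebraic Geometry and Its Applications}. World Scientific, 2008.

\bibitem{TV} T.~Tao and V.~Vu. {\it Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem{Trachtenberg} H.~M. Trachtenberg. {\it On the Cross-Correlation Functions of Maximal Linear Sequences}. PhD thesis, University of Southern California, 1970.

\bibitem{Vaaler} J.~D. Vaaler. Some extremal functions in Fourier analysis. {\it Bull. Amer. Math. Soc.}, 12:183--216, 1985.

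\end{thebibliography}

\end{document}
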